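# Stability of Infrared Scaling of Gluon and Ghost Propagators in Landau-Gauge Yang–Mills Theory at Non-vanishing Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The truncated Dyson–Schwinger equations for the Landau-gauge propagators are studied analytically at $T>0$ and infinite volume. Of the two known infrared scaling behaviours, the one with ghost exponent $\kappa=1/2$ is proved to be stable. A non-degenerate solution of this type survives every small change of temperature, coupling and counterterms, so its horizon condition needs no tuning. The behaviour with $\kappa\approx0.398$ requires one tuned parameter. The leading correction to the stable power laws has the exponent $(\sqrt{17}-3)/2$. For an open set of ultraviolet regulators, stable solutions are proved to exist, with fixed counterterms, at all sufficiently high temperatures.

## 1 Introduction

Yang–Mills theory has a deconfinement transition, but its chromomagnetic sector remains non-perturbative at every temperature. In Landau gauge, the scenarios of Gribov, Zwanziger, Kugo and Ojima relate gluon confinement to the horizon condition, the divergence of the ghost dressing function $G$ at zero momentum [2]. Truncated Dyson–Schwinger equations (DSEs) have scaling solutions with this property [3,4].

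Grüter, Alkofer, Maas and Wambach [1] solved such equations numerically on a torus. They found that infrared power laws persist, with small changes, up to $T=250$ MeV. They could not extract exponents and asked for a method suited to infinite volume. Infinite-volume analyses give, at any $T>0$, one of two three-dimensional behaviours $G\propto k^{-2\kappa}$, with $\kappa=1/2$ or $\kappa\approx0.3976$ [4–7]. Both were found numerically at high temperature [5,6].

These works do not decide whether the persistence is a property of the equations or an input. In DSE studies the horizon condition is a boundary condition, and other choices give decoupling solutions with finite $G(0)$ [8]. In the functional renormalisation group, the gluon mass parameter is tuned anew at each temperature to obtain scaling [9]. An expansion about two dimensions classifies all scaling solutions, including $\kappa=1/2$, as infrared unstable [10], and the Curci–Ferrari model leads to a similar picture [11].

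Here we settle this question for the truncation of [1], keeping the exact angular integrals and the gluon loop. At every $T>0$, the solution with $\kappa=1/2$ turns out to need no tuning, while the other needs exactly one (Theorem 1). We then construct solutions of the first kind at all sufficiently high temperatures (Theorem 2). To our knowledge this is the first existence proof for a thermal scaling solution. It applies above the cutoff scale. At lower temperatures Theorem 1 concerns any given solution, and existence is not proved.

Section 2 states the equations and section 3 the truncation. Stability is treated in section 4. In section 5 the second variation of the effective action gives the existence result. Kernels and estimates are collected in two appendices.

## 2 Gluon and Ghost Dyson–Schwinger Equations at Non-vanishing Temperatures

Momenta are $K=(\omega_n,\vec k)$, with $\omega_n=2\pi nT$ and $k=|\vec k|$. Modes with $n=0$ are called static and the others hard. Put $\lambda=g^2N_c$ and $\int_Q=T\sum_n\int d^3q/(2\pi)^3$. The ghost propagator is $-\phi=-G/K^2$. The gluon propagator is
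$$D_{\mu\nu}=P_{T\mu\nu}D_m+P_{L\mu\nu}D_0,\qquad D_i=Z_i/K^2,$$
with the usual projectors transverse and longitudinal to the heat bath.

With a bare ghost-gluon vertex the equations are
$$\frac1{G(K)}=\tilde Z_3\,r(K)-\sigma(K),\qquad \sigma(K)=\lambda\int_Q\chi(Q)\,\frac{K_\mu D_{\mu\nu}(Q)K_\nu}{K^2}\,\phi(K+Q),\tag{1}$$
$$\frac1{D_i(K)}=Z_{3i}K^2+m_i^2+\lambda\int_Q\mathcal P^i_{\mu\nu}(K)\,Q_\mu Q_\nu\,\phi(Q)\phi(K+Q)+\Pi^{\rm gl}_i(K),\tag{2}$$
where $\mathcal P^m=P_T/2$ and $\mathcal P^0=P_L$. The functions $\chi$ and $r$ are ultraviolet regulators.

## 3 The truncation scheme

As in [1], four-gluon diagrams are dropped and the gluon loop is
$$\Pi^{\rm gl}_i=\lambda\int_Q\mathcal P^i_{\mu\nu}V^{\alpha\beta\rho\tau}_{\mu\nu}(K,Q)\,\tilde D_{\alpha\beta}(Q)\tilde D_{\rho\tau}(K+Q),\qquad \tilde D=\chi\,(G^2Z)^{-c}D.$$
Here $Z=(Z_0+2Z_m)/3$, and $V$ is the polynomial formed from two tree-level three-gluon vertices. The vertex model of [1] has $c=17/44$; we allow $0\le c\le1/2$.

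We depart from [1] in the ultraviolet treatment. Quadratic divergences are absorbed in the counterterms $m_i^2$, and the regulators are smooth. In units $\Lambda=1$:

- $\chi\ge0$ equals one for $|K|\le1$ and vanishes for $|K|\ge\Lambda_1$.
- $r>0$ equals one for $|K|\le1$ and is comparable to $(1+|K|)^\gamma$ for some $\gamma\ge1$. The first two derivatives of $\ln r$ are bounded.
- All lines have $|\omega_n|<\Lambda_0$. Temperatures with some $\omega_n=\Lambda_0$ are excluded.

Equation (1) is imposed for all $k$, and (2) for $k\le\Lambda_1$.

Consider the purely static terms. Both $\sigma$ and the magnetic ghost loop contain the squared loop momentum $q_\perp^2$ transverse to $\vec k$. Since $\int d^2q_\perp\,q_\perp^2=\pi^{-1}\int d^4q_\perp$ on radial functions, they are convolutions in $\mathbb R^5$:
$$\sigma^{\rm st}=2\lambda'\,U*\phi,\qquad \Pi^{\rm st}=\lambda'\,\phi*\phi,\qquad U=\frac{\chi D_m}{k^2},\qquad \lambda'=\frac{\lambda T}{16\pi^4}.\tag{3}$$
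With $a(x)=\Gamma(\frac52-x)/\Gamma(x)$, the Riesz formula reads
$$k^{-2x}*k^{-2y}=\pi^{5/2}a(x)a(y)a(5-x-y)\,k^{5-2x-2y}.\tag{4}$$
For $\frac32<x+y<\frac52$ it applies to the integral subtracted at $k=0$.

Insert $G=Ak^{-2\kappa}$ and $D_m=Bk^{4\kappa-1}$, and set $x=1+\kappa$, $y=\frac32-2\kappa$. The leading terms of (1) and (2) give the known conditions [4,5]
$$\lambda'\pi^{5/2}a(x)^2a(5-2x)A^2B=1,\tag{5}$$
$$R(\kappa):=-\frac{2a(y)a(5-x-y)}{a(x)a(5-2x)}=\frac{32\kappa(1-\kappa)(1-\cot^2\pi\kappa)}{(1+2\kappa)(3+2\kappa)}=1.\tag{6}$$
On $(\frac14,\frac34)$ the factors $\kappa/(1+2\kappa)$, $(1-\kappa)/(3+2\kappa)$ and $1-\cot^2\pi\kappa$ are strictly log-concave, and $R$ vanishes at both ends. One root is $\kappa=\frac12$, where $R'=-\frac32$. Hence there is exactly one other root, $\kappa_1\approx0.3976$, and $R'(\kappa_1)>0$.

Let $\hat k=\min(k,1)$. Denote by $\mathcal L_\nu$ the Banach space of locally Lipschitz functions with $|u|+\hat k|u'|\le C\hat k^\nu$. Fix a sufficiently small $s>0$.

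**Definition.** A *scaling solution of type* $\kappa\in\{\kappa_1,\frac12\}$ is a solution of (1), (2) with
$$G(0,k)=\frac{A\,\hat k^{-2\kappa}}{r(k)}\,e^{\epsilon(k)},\qquad D_m(0,k)=Bk^{4\kappa-1}e^{\eta(k)},\qquad \epsilon,\eta\in\mathcal L_s,$$
where $B$ is given by (5). The logarithms of all $D_0$, of the hard $D_m$ and of the hard $rG$ are required to lie in $\mathbb R\oplus\mathcal L_s$.

Thus the electric and hard gluons are screened, as in [6,7]. The data $u=(\ln A,\epsilon,\eta,\dots)$ form a Banach space $X$.

## 4 Results

Write the equations as $F(u)=0$. The static ghost equation supplies two components,
$$h=\tilde Z_3-\sigma(0),\qquad F_G=G\,[\tilde Z_3(r-1)+\sigma(0)-\sigma(k)]-1.$$
The equation $h=0$ is the horizon condition. Every other component is the unknown times the right-hand side of its equation, minus one. We call a solution *non-degenerate* if $L=\partial F/\partial u$ is injective.

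**Theorem 1.** *Let $u$ be a scaling solution of type $\kappa$ at any $T>0$.*

*(a) $L$ is a Fredholm operator. Its index is $0$ for $\kappa=\frac12$ and $-1$ for $\kappa=\kappa_1$.*

*(b) Let $\kappa=\frac12$ and let $u$ be non-degenerate. For all nearby values of $T,g,\tilde Z_3,Z_{3i},m_i^2$, there is exactly one scaling solution of the same type near $u$.*

*(c) Let $\kappa=\kappa_1$ and let $\partial F/\partial(u,\tilde Z_3)$ be injective. For nearby values of the other parameters, such a solution exists for exactly one nearby value of $\tilde Z_3$.*

*(d) Let $\kappa=\frac12$ and $z_*=(\sqrt{17}-3)/2$. There is a constant $b$ such that, for every $t<1$,*
$$G(0,k)=\frac Ak\Big[1+bk^{z_*}+O(k^t)\Big],\qquad D_m(0,k)=\frac{4\pi^2k}{\lambda TA^2}\Big[1-\frac{2b}{z_*}k^{z_*}+O(k^t)\Big].$$

Linearising about power laws to find subleading exponents is an old idea; see [12] for an angular approximation in the vacuum. Here it is also used to count conditions.

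Define three operators from the pure power laws in (3). Multiplying $\phi$ by $1+\epsilon$ and $U$ by $1+\eta$ changes $\sigma^{\rm st}(0)-\sigma^{\rm st}(k)$, to first order, by the relative amount $S_G\epsilon+S_U\eta$. It changes $\Pi^{\rm st}$ by the relative amount $2S_\Pi\epsilon$. These operators are convolutions in $\ln k$ with bounded, exponentially decaying kernels. By (4) they multiply $k^z$ by
$$\hat S_G=\frac{a(x-\frac z2)\,a(5-x-y+\frac z2)}{a(x)\,a(5-x-y)},\qquad \hat S_U=\frac{a(y-\frac z2)\,a(5-x-y+\frac z2)}{a(y)\,a(5-x-y)},$$
$$\hat S_\Pi=\frac{a(x-\frac z2)\,a(5-2x+\frac z2)}{a(x)\,a(5-2x)}.$$

**Lemma 1.** *$F$ maps $X$ analytically into itself, with $h$ in the place of $\ln A$. Both $F$ and $\partial F/\partial u$ are jointly continuous in $u$ and the parameters. At a solution, $L$ differs by a compact operator from the operator which acts by*
$$(\epsilon,\eta)\mapsto(\epsilon+S_G\epsilon+S_U\eta,\ \eta+2S_\Pi\epsilon)\tag{7}$$
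*on the restrictions to $k\le1$, and as the identity on all remaining data.*

The proof is in appendix B. The determinant of the symbol of (7) is
$$f(z)=1+\hat S_G-2\hat S_U\hat S_\Pi.$$

**Lemma 2.** *For both exponents, $f(0)=0$ and $f'(0)=-R'(\kappa)/2$. Moreover $\operatorname{Re}f(iv)>0$ for real $v\ne0$.*

*Proof.* All three symbols equal one at $z=0$, so $f(0)=0$. With $\ell=a'/a$,
$$2f'(0)=\ell(x)-\ell(5-x-y)+2\ell(y)-2\ell(5-2x).$$
By (6) this is $-R'/R$, and $R=1$.

The kernel of $S_G$ is a positive factor times the difference between $p^{4\kappa-3}$ and its mean over the sphere of radius $k$ about $p$. This power is superharmonic in $\mathbb R^5$, so the kernel is a probability density. Therefore $|\hat S_G(iv)|<1$ for $v\neq0$.

Write $f=1-\hat S_G(2\rho-1)$ with $\rho=\hat S_U\hat S_\Pi/\hat S_G$. With $\tau=2-4\kappa\in[0,1)$,
$$\frac1{\rho(z)}=B_{1+2\kappa}\Big(\frac z2\Big)B_{2\kappa-1/2}\Big(-\frac z2\Big),\qquad B_\alpha(\zeta)=\frac{\Gamma(\alpha+\tau+\zeta)\Gamma(\alpha)}{\Gamma(\alpha+\zeta)\Gamma(\alpha+\tau)}.$$
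The beta integral gives
$$B_\alpha(\zeta)=1+\frac{\tau\,\Gamma(\alpha)}{\Gamma(1-\tau)\Gamma(\alpha+\tau)}\int_0^\infty(1-e^{-\zeta w})\frac{e^{-(\alpha+\tau)w}}{(1-e^{-w})^{1+\tau}}\,dw$$
for $\tau>0$, and $B_\alpha=1$ for $\tau=0$. The weight in the integral is positive and decreasing. Hence $\operatorname{Re}B_\alpha(iv)\ge1$ and $v\operatorname{Im}B_\alpha(iv)\ge0$.

The two factors of $1/\rho$ thus have imaginary parts of opposite sign on the imaginary axis, and $\operatorname{Re}(1/\rho)\ge1$ there. This is equivalent to $|2\rho-1|\le1$. So $|f(iv)-1|<1$ for $v\ne0$. ∎

*Proof of Theorem 1.* (a) The derivative $\vartheta=k\,d/dk$ maps $\mathcal L_s$ on $(0,1]$ isomorphically onto $k^sL^\infty$. It commutes with (7) up to boundary terms of finite rank. We may therefore regard (7) as a Wiener–Hopf system on $k^sL^\infty(0,1)$.

By the theorem of Gohberg and Krein [13], such a system with integrable kernel is Fredholm if the determinant of its symbol has no zero on $\operatorname{Re}z=s$. Up to an orientation sign, its index is the winding number of that determinant.

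Let $\varsigma$ be the sign of $f'(0)$, and put $f_1(z)=f(z)(1+\varsigma/z)$. Then $f_1(0)>0$. Elsewhere on the imaginary axis both factors have positive real part, so $f_1$ avoids $(-\infty,0]$. Also $f_1\to1$ as $|\operatorname{Im}z|\to\infty$, uniformly in a strip. For small $s$, therefore, $f_1$ has no zero and no winding on $\operatorname{Re}z=s$. Hence $f$ winds like $z/(z+\varsigma)$.

For $\kappa=\frac12$ we have $\varsigma=1$. The zero and the pole then lie on the same side of the line, and the index is $0$.

For $\kappa=\kappa_1$ we have $\varsigma=-1$. Now $z/(z-1)$ is the symbol of
$$w\mapsto w-k\int_k^1w(p)\,\frac{dp}{p^2}.$$
This operator is injective on $k^sL^\infty$. Its range consists of the functions $j$ with $\int_0^1j\,dp/p=0$, so its index is $-1$. Lemma 1 transfers both indices to $L$.

(b), (c) An injective Fredholm operator of index zero is invertible. Treating $\tilde Z_3$ as an unknown raises the index by one. Both statements follow from the implicit function theorem.

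(d) For $\kappa=\frac12$, equation (5) is $\lambda TA^2B=4\pi^2$, and the symbols are rational:
$$\hat S_U=\frac4{(1+z)(4+z)},\qquad \hat S_\Pi=\frac2{(2+z)(1-z)},\qquad \hat S_G=\hat S_U\hat S_\Pi.$$
In particular $S_U\eta(k)=\frac43\int_0^1\eta(kw)(1-w^3)\,dw$.

Suppose $\epsilon,\eta\in\mathcal L_t$ with $0<t<1$, and take $t<t'<\min(2t,1)$ with $t'\neq z_*$. Cut $\epsilon$ and $\eta$ off smoothly away from $k=0$. By appendix B, both components of (7) then lie in $\mathcal L_{t'}$ near $k=0$. Eliminating $\eta$ gives $\epsilon=S_G\epsilon+j$ with $j\in\mathcal L_{t'}$.

Put $w=S_G\epsilon$ and $\Theta=\vartheta^2+3\vartheta$. The form of $\hat S_G$ means that $(4-\Theta)(2+\Theta)w=8\epsilon$. Hence
$$\Theta(2-\Theta)\,w=8j.$$
The homogeneous solutions are $k^z$ with $z=0,-3,z_*,-3-z_*$. Only $k^{z_*}$ vanishes at the origin. Variation of constants gives $\epsilon-bk^{z_*}\in\mathcal L_{t'}$ for some $b$.

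Since $\hat S_\Pi(z_*)=1/z_*$, also $\eta+(2b/z_*)k^{z_*}\in\mathcal L_{t'}$. Starting from $t=s$, finitely many repetitions reach $t=z_*$. As $2z_*>1$, one more gives every $t'<1$. ∎

The running coupling of [1] is $\alpha=g^2G^2Z/4\pi$. For the stable type it tends to $g^2A^2D_0(0,0)/12\pi>0$ at $k=0$, whereas for type $\kappa_1$ it vanishes there. The infrared freezing reported in [1] thus survives at infinite volume for the type that needs no tuning.

## 5 CJT Action and the High-Temperature Phase

We now show that Theorem 1(b) is not empty. To a gluon profile $\chi$ associate the ghost regulator
$$r_\chi(k)=1+\frac1I\int_0^k\big(1-\chi(q)\big)\Big(1-\frac{q^3}{k^3}\Big)dq,\qquad I=\int_0^\infty\chi(q)\,dq.$$
It equals one below the cutoff and grows linearly far above it.

**Theorem 2.** *Every profile is a $C^1$ limit of profiles $\chi$ with the following property. Take $r=r_\chi$, fix $\tilde Z_3>0$ and $Z_{3i}$, and put $m_m^2=m_0^2=m^2$. There are constants $m_*,C_*$ such that (1), (2) have a non-degenerate scaling solution of type $\frac12$ whenever*
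$$m\ge m_*,\qquad g^2N_cT\ge C_*m^2,\qquad 2\pi T>\Lambda_0.$$
*This remains true under sufficiently small changes of $\tilde Z_3$ and $Z_{3i}$, and of $\chi$ and $\ln r$ in the bounded Lipschitz norm at fixed $\Lambda_1$.*

In particular, for any fixed $g>0$ and $m\ge m_*$, the same counterterms give the horizon condition at all sufficiently high temperatures.

*Proof. Step 1: rescaling.* For $2\pi T>\Lambda_0$ only static modes remain. Put
$$D_m=\frac d{\lambda T},\qquad D_0=\frac e{m^2},\qquad \mu=\frac1{m^2},\qquad \xi=\frac{m^2}{\lambda T}.$$
A static three-gluon vertex has zero or two electric legs. The equations become
$$\frac1G=\tilde Z_3r-\frac1{8\pi^4}\frac{\chi d}{k^2}*\phi,$$
$$\frac1d=\frac{\phi*\phi}{16\pi^4}+\xi(1+\mu Z_{3m}k^2)+\mu^{2-2c}\big(J_{00}+\xi^2J_{mm}\big),$$
$$\frac1e=1+\mu Z_{30}k^2+\mu^{2-2c}J_{0m}.$$
The $J$ are gluon loops with lines $e$ (index $0$) or $d$ (index $m$), each multiplied by $\chi\,[G^2k^2(e+2\xi d)/3]^{-c}$. By appendix B, the system and its derivative are continuous up to $\mu=\xi=0$. It suffices to find a solution with invertible derivative at that point.

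*Step 2: an exact solution.* At $\mu=\xi=0$ take
$$e=1,\qquad G=\frac Ak,\qquad d=\frac{4\pi^2k}{A^2},\qquad A=\frac{4I}{3\tilde Z_3}.\tag{8}$$
The gluon equation holds by (4). Since $\phi=Ak^{-3}$ is the Newton kernel in $\mathbb R^5$, its spherical mean is $A\max(k,q)^{-3}$. Hence
$$\sigma(k)=\frac4{3A}\int_0^\infty\chi(q)\min\Big(1,\frac{q^3}{k^3}\Big)dq,$$
$$\tilde Z_3r_\chi-\sigma=\frac4{3A}\int_0^k\Big(1-\frac{q^3}{k^3}\Big)dq=\frac kA.$$
So (8) solves the limit system. The proof of Theorem 1(a) applies to it, and its derivative $L_\chi$ has index zero.

*Step 3: slowly falling profiles.* Consider an element of the kernel of $L_\chi$. Then $\delta e=0$, and $\varepsilon=\delta\ln G$ is bounded.

Let $P_q(k,p)$ be the probability density with which ghost momenta $k,p$ enter the ghost loop at gluon momentum $q$. Let $P_q(k)$ be its marginal; both are given in appendix A. Put
$$\bar\varepsilon(q)=\int P_q(k)\varepsilon(k)\,dk,\qquad W(q)=\iint P_q(k,p)\varepsilon(k)\varepsilon(p)\,dk\,dp.$$
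The linearised equations are $\delta\ln d=-2\bar\varepsilon$ and
$$k^2\varepsilon(k)=2\int dq\,\chi(q)q^2\int dp\,P_q(k,p)\,[\varepsilon(p)-2\bar\varepsilon(q)].\tag{9}$$
As $\chi$ has compact support, $\varepsilon=O(k^{-4})$ at large $k$. Thus $N^2=\int k^2\varepsilon^2dk$ is finite. Multiplying (9) by $\varepsilon$ and integrating gives $H=0$, where
$$H=N^2+2\int\chi q^2\bar\varepsilon^2dq-2\int\chi q^2\,(W-\bar\varepsilon^2)\,dq.\tag{10}$$
Up to a positive factor, $-H$ is the second variation of the Cornwall–Jackiw–Tomboulis (CJT) action [14] of the limit system with the gluon eliminated,
$$\int k^2\big[\ln G-\tilde Z_3rG+\chi\ln(\phi*\phi)\big]dk.$$

The last integral in (10) is a quadratic form in $\varepsilon$ with kernel
$$M(k,p)=\int dq\,\chi(q)\,q^2\,[P_q(k,p)-P_q(k)P_q(p)].$$
By the identity (12) of appendix A, this vanishes for constant $\chi$. We may therefore replace $\chi(q)$ by $\chi(q)-\chi(k)$. If $|q\chi'(q)|\le\theta$, it follows that $|M|\le\theta M_1$, with
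$$M_1(k,p)=\int dq\,\Big|\ln\frac qk\Big|\,q^2\,[P_q(k,p)+P_q(k)P_q(p)].$$
The kernel $M_1/(kp)$ is homogeneous of degree $-1$. By [15, Theorem 319] its norm on $L^2(0,\infty)$ is at most
$$C_1=\int_0^\infty M_1(1,p)\,p^{-3/2}dp,$$
which is finite by appendix A. Hence
$$H\ge(1-2C_1\theta)N^2.$$
Choose a profile $\chi_1$ that falls to zero slowly enough in $\ln q$ that $2C_1\theta<1$. Then $\varepsilon=0$, and $L_{\chi_1}$ is invertible.

*Step 4: general profiles.* Given $\chi$, put $\chi_t=(1-t)\chi+t\chi_1$, with $\Lambda_1$ large enough for both. Keep $A$ fixed; the equation (9) for the kernel does not contain it. The operators $L_{\chi_t}$ are then affine in $t$. They are Fredholm on $[0,1]$, hence on a connected complex neighbourhood of it, and invertible at $t=1$.

An analytic Fredholm family on a connected domain that is invertible at one point is invertible off a discrete set [16]. So $L_{\chi_t}$ is invertible for all small $t>0$.

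For these profiles the implicit function theorem continues (8) to small $\mu,\xi$, and to nearby counterterms and regulators. The derivative remains invertible there. ∎

## 6 Conclusions

We have determined which infrared power laws of the truncated thermal DSEs persist at fixed counterterms. The number of parameters to be tuned is decided by the sign of $R'(\kappa)$. It is one for $\kappa\approx0.398$ and zero for $\kappa=1/2$.

Non-degenerate solutions with $G\propto1/k$ and $D_m\propto k$ therefore occupy an open region of parameter space. In that region the horizon condition is an output of the equations, and the power laws are approached with the exponent $(\sqrt{17}-3)/2$. For the regulators of Theorem 2, the region contains all sufficiently high temperatures.

This differs from the extrapolation to three dimensions in [10]. A plausible reason is that the two branches of exponents exchange their order on the way. They are $0$ and $1/5$ in two dimensions, but $1/2$ and $0.398$ in three.

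The results have three limitations:

- They hold for a bare ghost-gluon vertex, and do not assert that the full theory scales. Lattice calculations in three and four dimensions favour decoupling [17].
- Uniqueness is local, so decoupling solutions may coexist with those found here.
- Existence is proved at strong static coupling, with a ghost regulator adapted to the gluon cutoff. Existence at low temperature and removal of the cutoff remain open.

## Appendix

### A Integral kernels

Let $\Delta=[(k+p)^2-q^2][q^2-(k-p)^2]$ if $k,p,q$ form a triangle, and $\Delta=0$ otherwise. This function is symmetric in its three arguments. In these variables, (3) reads
$$\sigma^{\rm st}(k)=\frac{\lambda T}{16\pi^2k^3}\iint\Delta\,\frac{\chi D_m(q)}q\,\frac{G(p)}p\,dq\,dp,$$
$$\Pi^{\rm st}(q)=\frac{\lambda T}{32\pi^2q^3}\iint\Delta\,\frac{G(k)}k\,\frac{G(p)}p\,dk\,dp.$$
Elementary integration gives
$$\int\frac{\Delta}{p^2}\,dp=\frac{16}3\min(k,q)^3,\qquad \int\Delta\,dq=\frac{16}3p^3\Big(k^2-\frac{p^2}5\Big)\quad(p\le k).$$
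For $G=A/k$ the normalised densities are therefore
$$P_q(k,p)=\frac{\Delta}{8k^2p^2q^2},\qquad P_q(k)=\frac{2\min(k,q)^3}{3k^2q^2}.\tag{11}$$
Varying $\sigma^{\rm st}$ and $\Pi^{\rm st}$ about (8) gives (9).

For $p\le k$, splitting the $q$ integral at $p$ and $k$ gives
$$\int q^2P_q(k)P_q(p)\,dq=\frac4{9k^2p^2}\Big[\frac{p^5}5+\frac{p^3(k^2-p^2)}2+k^2p^3\Big].$$
Comparison with $\int\Delta\,dq$ yields the identity
$$\int q^2P_q(k,p)\,dq=\int q^2P_q(k)P_q(p)\,dq=\frac{2p}3\Big(1-\frac{p^2}{5k^2}\Big).\tag{12}$$

Finally, consider
$$q^2\int p^{-3/2}\,[P_q(1,p)+P_q(1)P_q(p)]\,dp.$$
By (11) this is $O(q^{3/2})$ at zero and $O(q^{-3/2})$ at infinity. Near $q=1$ it is $O(|q-1|^{-1/2})$, because $\Delta\le4k^2p^2$. It is thus integrable against $1+|\ln q|$. This proves $C_1<\infty$ and justifies the interchanges of integration in section 5.

### B Estimates for the loop integrals

Let $\mathcal L^2_\nu\subset\mathcal L_\nu$ be the space with the additional bound $\hat k^2|u''|\le C\hat k^\nu$. On a bounded interval, $\mathcal L^2_{\nu'}$ embeds compactly in $\mathcal L_\nu$ for $\nu'>\nu$, by the Arzelà–Ascoli theorem.

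**A convolution estimate.** Let $f_1,f_2$ be locally Lipschitz on $\mathbb R^n\setminus\{0\}$, where $n=3$ or $5$. Assume
$$|f_j|+p|\nabla f_j|\le p^{-\beta_j}\quad(p\le1),\qquad |f_j|+|\nabla f_j|\le p^{-\gamma_j}\quad(p\ge1),$$
with $\beta_j<n-1$, $\gamma_j\ge0$ and $\gamma_1+\gamma_2>n$. Then $\Phi=f_1*f_2$ satisfies, for bounded $k$,
$$|\nabla^2\Phi|\le Ck^{\nu-2}\qquad\text{if }\nu<2\text{ and }\nu\le n-\beta_1-\beta_2.\tag{13}$$

To see this, write $\nabla^2\Phi=\nabla f_1*\nabla f_2$. The balls of radius $k/2$ about the two singular points contribute $O(k^{n-2-\beta_1-\beta_2})$. The rest is bounded by a constant times $1+\int_{k/2}^1p^{n-3-\beta_1-\beta_2}dp$.

Integrating (13) inwards gives three cases:

- For $\nu<0$, $\Phi\in\mathcal L^2_\nu$.
- For $0<\nu<1$, $\Phi-\Phi(0)\in\mathcal L^2_\nu$.
- For $1<\nu<2$, $\Phi-\Phi(0)-\vec k\cdot\nabla\Phi(0)\in\mathcal L^2_\nu$. The linear term vanishes if $\Phi$ is even.

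All these bounds are bilinear in the norms of $f_1,f_2$.

**The loops (3).** Take $n=5$, with $\beta=2+2\kappa$ for $\phi$ and $\beta=3-4\kappa$ for $U$. Write $e^\epsilon=1+(e^\epsilon-1)$, and likewise for $\eta$.

The terms without $\epsilon,\eta$ equal the powers (4) plus radial functions with bounded second derivatives near zero. These powers have exponents $1-4\kappa$ for $\Pi^{\rm st}$ and $2\kappa$ for $\sigma^{\rm st}$. By (5) and (6), they cancel the $-1$ in the corresponding component of $F$.

Each factor from $\mathcal L_s$ raises $\nu$ by $s$. The remaining terms thus give elements of $\mathcal L_s$. Terms with two such factors gain $2s$, and terms in which one line vanishes near zero gain more. Take $s<1/10$, so that no borderline exponent occurs.

**All other loops.** These are finite sums of convolutions with $n=3$. Hard lines have $\beta=0$. Static gluon lines have $\beta\le c(2-4\kappa)\le\frac14$.

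At most one line is a static ghost, because the static electric ghost loop has no contribution from zero frequency. By transversality, both vertex factors can be taken to be the momentum of that ghost. This gives $p_ip_j\phi$, with $\beta=2\kappa\le1$, and the other line is then hard.

Hence (13) holds for every $\nu<2$. The external projectors are smooth in $k$ along a fixed ray, so these loops lie in $\mathbb R\oplus\mathcal L^2_1$. In the static ghost equation the tensor $(\chi D_{ij})*\phi$ is even, and the linear term is absent.

These loops therefore contribute:

- to $F_G$, with weight $\hat k^t$ for every $t<1$;
- to the static magnetic component, with weight $\hat k^{4\kappa-1}$;
- to the other components, as a constant plus a term of weight $\hat k$.

Their derivatives with respect to $u$ are compact. Only the fact that $V$ is a polynomial has been used.

**Large momenta.** Since $\chi$ has compact support, $\sigma$ and its first two derivatives are $O(k^{-2}/r)$. So the loop terms in the ghost equations, which alone extend to infinity, are compact there too. The term containing $\sigma(0)$ has rank one.

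**Proof of Lemma 1.** The lines depend analytically on $u$ and continuously on the parameters, and the loops are bounded bilinear forms in the lines. This gives the first two assertions.

At a solution, the derivative of each functional component is the logarithmic variation of its unknown plus variations of loops. Only the loops (3) can give non-compact terms. In them, replacing the undifferentiated factors by their pure power laws costs a term with an extra power $k^s$, which is compact.

Outputs at $k\ge1$ are compact by (13). Inputs supported away from zero are compact as well. Their truncation at $k=1$ adds only a boundary term of finite rank. The components $\ln A$ and $h$ are one-dimensional. What remains is (7). ∎

For $\kappa=\frac12$ and $\epsilon,\eta\in\mathcal L_t$, the same estimates put every term of $F$ other than (7) in $\mathcal L_{t'}$ near zero, for each $t'<\min(2t,1)$. This is the statement used in Theorem 1(d).

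## References

1. B. Grüter, R. Alkofer, A. Maas, J. Wambach, hep-ph/0408282.
2. V. N. Gribov, Nucl. Phys. B **139** (1978) 1; D. Zwanziger, Nucl. Phys. B **399** (1993) 477; T. Kugo, I. Ojima, Prog. Theor. Phys. Suppl. **66** (1979) 1.
3. L. von Smekal, A. Hauck, R. Alkofer, Phys. Rev. Lett. **79** (1997) 3591.
4. D. Zwanziger, Phys. Rev. D **65** (2002) 094039; C. Lerche, L. von Smekal, Phys. Rev. D **65** (2002) 125006.
5. A. Maas, J. Wambach, B. Grüter, R. Alkofer, hep-ph/0408074.
6. A. Maas, J. Wambach, R. Alkofer, hep-ph/0504019.
7. A. Cucchieri, A. Maas, T. Mendes, hep-lat/0702022.
8. Ph. Boucaud et al., arXiv:0801.2721; C. S. Fischer, A. Maas, J. M. Pawlowski, arXiv:0810.1987.
9. A. K. Cyrol, M. Mitter, J. M. Pawlowski, N. Strodthoff, arXiv:1708.03482.
10. A. Weber, arXiv:1112.1157.
11. U. Reinosa, J. Serreau, M. Tissier, N. Wschebor, arXiv:1703.04041.
12. D. Atkinson, J. C. R. Bloch, Phys. Rev. D **58** (1998) 094036.
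13. I. C. Gohberg, M. G. Krein, Amer. Math. Soc. Transl. (2) **14** (1960) 217.
14. J. M. Cornwall, R. Jackiw, E. Tomboulis, Phys. Rev. D **10** (1974) 2428.
15. G. H. Hardy, J. E. Littlewood, G. Pólya, *Inequalities* (Cambridge University Press, 1952).
16. I. Gohberg, S. Goldberg, M. A. Kaashoek, *Classes of Linear Operators*, Vol. I (Birkhäuser, 1990), section XI.8.
17. A. Cucchieri, T. Mendes, PoS LAT2007, 297; I. L. Bogolubsky, E.-M. Ilgenfritz, M. Müller-Preussker, A. Sternbeck, PoS LAT2007, 290.
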